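\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem*{thma}{Theorem I}
\newtheorem*{thmb}{Theorem II}
\newtheorem*{propc}{Proposition III}
\newtheorem*{thmd}{Theorem IV}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\begin{document}

\title{K3 Surfaces, Laguerre Zeros, and The Effective Cone Of $C_d$ For $d$ Proportional To $g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a very general curve of genus $g$. We prove that the non-diagonal boundary ray of the effective cone of $C_d$ has slope $(\sqrt g-\sqrt d)^2+o(g)$ whenever $g/d$ tends to the square of an integer. For all $2\le d\le g$ and every curve, $(\sqrt g-\sqrt d)^2$ is a lower bound for this slope. For a very general curve its error is at most $g/12+o(g)$, and at most $g/60+o(g)$ if $d\le g/4$.
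\end{abstract}
\maketitle

\section*{Introduction}

Let $C$ be a smooth projective curve of genus $g$, with $d$-th symmetric power $C_d$. We write $x$ for the class of the ample divisor $p+C_{d-1}$, and $\theta$ for the pullback of the theta class under the Abel map. For very general $C$ these classes span $N^1_{\mathbb R}(C_d)$, and by Kouvidakis \cite{Kou} the diagonal gives one boundary ray of the effective cone. To find the other is to compute the first of the two slopes
$$\mu_d(C)=\max\{t:\theta-tx\text{ is pseudoeffective}\},\qquad \nu_d(C)=\max\{t:\theta-tx\text{ is nef}\}.$$
We denote their values on a very general curve by $\mu_{g,d}$ and $\nu_{g,d}$. Both vanish for $d>g$.

Apart from cases of small genus, $\mu_{g,d}$ is known only at the two ends of the range $2\le d\le g$; see \cite{BKLV} for a survey. At the upper end,
$$\mu_{g,g}=1,\qquad \mu_{g,g-1}=1+\frac1{2g-3},\qquad \mu_{g,g-2}=1+\frac2{g-2}\qquad(g\ge5)$$
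by work of Kouvidakis \cite{Kou} and Mustopa \cite{Mus1}, \cite{Mus2}. At the lower end, $\mu_{g,2}=g-\sqrt g$ for square $g\geq 4$ by \cite{Kou}. For $g\ge10$ the same formula was reduced in \cite{CK} to Nagata's conjecture, which has recently been proved \cite{OAI}.

Between the two ends, the bounds in these papers are far apart. The virtual divisors $\mathfrak D_m$ on $C_{g-2m}$ constructed in \cite{Mus2} have slope $g/d$, while specialization to a hyperelliptic curve gives $\mu_{g,d}\le g-d+1$ (Theorem G of \cite{Mus1}). For $d=g/4$ these numbers are $4$ and $3g/4+1$. Our main result shows that the correct value in this case is $g/4+o(g)$.

\begin{thma}
Fix an integer $r\ge2$. If $d\ge 2$ and $g-1=r^2(d-1)$, then
$$(r-1)^2(d-1)+1\ \le\ \nu_{g,d}\ \le\ \mu_{g,d}\ \le\ (r-1)^2d+O_r(d^{23/24}).$$
\end{thma}

Thus the effective and nef slopes agree to leading order, and both are asymptotic to $(\sqrt g-\sqrt d)^2$. This expression comes from intersection theory. The polynomial $(\theta-tx)^d$ is a multiple of the Laguerre polynomial $L_d^{(g-d)}(t)$, whose least zero $\lambda_{g,d}$ has these asymptotics. Since $\lambda_{g,2}=g-\sqrt g$, Theorem I is an asymptotic analogue of the Nagata-type formula for $C_2$ in a dimension that grows linearly with $g$. A root of a top self-intersection plays the same role in the conjectures of \cite{DHST} on linear subspaces of projective space.

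The lower bound on the effective slope persists for all curves and all degrees.

\begin{thmb}
For every curve $C$ of genus $g$ and every $2\le d\le g$, the class $\theta-(\sqrt g-\sqrt{d-1})^2x$ is big on $C_d$.
\end{thmb}

In particular, the class of $\mathfrak D_m$ lies in the interior of the effective cone once $d=g-2m\ge4$ and $m\ge\sqrt d+2$. To obtain upper bounds in the degrees not covered by Theorem I, we interpolate by means of the following inequality.

\begin{propc}
For all positive integers $g',g'',d',d''$,
$$\mu_{g'+g'',\,d'+d''-1}\le\mu_{g',d'}+\mu_{g'',d''}.$$
\end{propc}

\begin{thmd}
For $2\le d\le g$, put $y=\sqrt{g/d}$ and $r=\lfloor y\rfloor$. As $g\to\infty$ we have, uniformly in $d$,
$$0\ <\ \mu_{g,d}-(\sqrt g-\sqrt d)^2\ \le\ \frac{2(y-r)(r+1-y)}{2r+1}\,d+o(g).$$
In particular, $\mu_{g,d}=(\sqrt g-\sqrt d)^2+o(g)$ if $g/d$ tends to the square of an integer.
\end{thmd}

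The explicit term on the right is at most $g/(2r(r+1)(2r+1))$, which equals $g/12$, $g/60$, $g/168$ for $r=1,2,3$. We expect that this term can be deleted for all ratios $g/d$, but we do not prove this.

The first inequality of Theorem I follows quickly from the Lagrangian fibrations on Hilbert schemes of K3 surfaces found by Sawon \cite{Saw} and Markushevich \cite{Mar}. Curves on K3 surfaces were used earlier, in a different way, in Pacienza's proof that $\nu_{g,g/2}=2$ for even $g$ \cite{Pac}.

The main point is the last inequality. Because the nef slope is close to $\lambda_{g,d}$, there are curves $\Gamma$ with $(\theta\cdot\Gamma)/(x\cdot\Gamma)$ not much larger than $\lambda_{g,d}$ which avoid any prescribed set of codimension about $d^{5/12}$. We do not know that these curves cover $C_d$, so an effective divisor might contain all of them. However, on a very general curve a divisor can be very negative on a curve outside the diagonal only if it is very singular along that curve. This is an instance of the differentiation argument of Xu \cite{Xu} and Ein--K\"uchle--Lazarsfeld \cite{EKL}. We show that a divisor of nearly maximal slope has small multiplicity along $\Gamma$ once a few of the $d$ points are forgotten. Points which coincide along $\Gamma$ are controlled by a second use of the K3 surface.

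\medskip
\noindent\textit{Notation and Conventions:} The ground field is $\mathbb C$. ``Very general'' means outside a countable union of proper subvarieties of moduli. In families, nefness passes from any one fibre to the very general fibre, and pseudoeffectivity passes from the very general fibre to every smooth fibre. Thus $\mu_{g,d}\le\mu_d(C)$ for every $C$. We allow $d=1$, where $\mu_{g,1}=g$, and we write $[d]=\{1,\dots,d\}$.

\section{Preliminaries on $C_d$ and $C^d$}

\subsection{Divisor Classes}
Nefness and pseudoeffectivity can be tested after pullback to $C^d$, where we keep the names $x$ and $\theta$. Let $x_i$ be the class of $\{z_i=p\}$ and $\Delta_{ij}$ that of $\{z_i=z_j\}$. The divisor $X_p=\sum_i\{z_i=p\}$ has class $x$. For $I\subseteq[d]$, let $x_I$ and $\theta_I$ be the pullbacks of $x$ and $\theta$ under the projection $C^d\to C^I$, $z\mapsto z_I$. The diagonal of $C_d$ has class $2((g+d-1)x-\theta)$ (Chapter VIII of \cite{ACGH}), so
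\begin{equation}\label{theta}
\theta_I=(g+|I|-1)x_I-\sum_{i<j\text{ in }I}\Delta_{ij}.
\end{equation}

Let $\Gamma\subset C^d$ be an irreducible curve. If $z_i$ and $z_j$ agree on $\Gamma$, then $\Delta_{ij}\cdot\Gamma=-(2g-2)\,x_i\cdot\Gamma$; otherwise $\Delta_{ij}\cdot\Gamma\ge0$. The degree of the pullback of the theta class is a positive semidefinite quadratic form on the group of morphisms from the normalization of $\Gamma$ to the Jacobian. Hence for disjoint $I$ and $J$,
\begin{equation}\label{triangle}
\Big|\sqrt{\theta_{I\cup J}\cdot\Gamma}-\sqrt{\theta_I\cdot\Gamma}\Big|\le\sqrt{\theta_J\cdot\Gamma}.
\end{equation}

\begin{lem}\label{lip}
The slope $\mu_d(C)$ is nonincreasing in $d$, and for $2\le e\le d$,
$$\mu_e(C)-\mu_d(C)\le g\,\frac{d-e}{e-1}.$$
\end{lem}

\begin{proof}
For the first statement, restrict an effective divisor to a general fibre of a projection $C^d\to C$. For the second, put $t=\mu_e(C)\ge0$. By (\ref{theta}),
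$$\binom{d-2}{e-2}^{-1}\sum_{|I|=e}(\theta_I-tx_I)=\theta-\Big(t-\frac{d-e}{e-1}(g-t)\Big)x,$$
and the left side is pseudoeffective.
\end{proof}

\subsection{Laguerre Zeros}
Let $d\le g$. On $C_d$, Poincar\'e's formula gives $x^k\theta^{d-k}=g!/(g-d+k)!$, and therefore
$$(\theta-tx)^d=d!\,L_d^{(g-d)}(t).$$
By the three-term recurrence for Laguerre polynomials (Section 5.1 of \cite{Sz}), the zeros of this polynomial are the eigenvalues of the symmetric tridiagonal matrix with diagonal entries $g-d+2j-1$ $(1\le j\le d)$ and off-diagonal entries $-\sqrt{j(g-d+j)}$ $(1\le j<d)$. In particular they are real.

\begin{lem}\label{zero}
If $g-1=r^2(d-1)$, then $\lambda_{g,d}\le(r-1)^2d+O_r(d^{1/3})$.
\end{lem}

\begin{proof}
Take the vector whose last $K$ coordinates are $\sin(i\pi/(K+1))$, $1\le i\le K$, and whose other coordinates vanish. Its Rayleigh quotient is at most
$$g+d-2\sqrt{(g-K)(d-K)}\,\cos\frac{\pi}{K+1}=(r-1)^2d+O_r(K+d/K^2).$$
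Now put $K=\lceil d^{1/3}\rceil$.
\end{proof}

\subsection{Curves of Small Slope}
The reality of the zeros allows us to pass from $C^d$ to complete intersections of much smaller dimension.

\begin{prop}\label{curves}
Let $1\le k\le d\le g$, and suppose that $A=\theta-cx$ is ample, with $c$ rational. For every closed $\Sigma\subset C^d$ of codimension greater than $k$, there is an irreducible curve $\Gamma\subset C^d$ disjoint from $\Sigma$ with
$$\frac{\theta\cdot\Gamma}{x\cdot\Gamma}<c+\frac dk(\lambda_{g,d}-c)+1.$$
\end{prop}

\begin{proof}
Let $P$ be a polynomial of degree $n\ge2$ with real zeros $w_1\ge\dots\ge w_n>0$. We claim that $P'$ has a zero which is at least $w=\frac{n-1}nw_1$. If $w_2\ge w$, this follows from interlacing. If not, then
$$\frac{P'(w)}{P(w)}\ge-\frac n{w_1}+\frac{n-1}w=0,$$
while $P'/P$ is continuous on $[w,w_1)$ and tends to $-\infty$ at $w_1$. This proves the claim.

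Since $\theta-tx$ is ample for all $t\le c$, we have $c<\lambda_{g,d}$. Hence the polynomial $(wA-x)^d$ in $w$ has $d$ positive zeros, the largest being $1/(\lambda_{g,d}-c)$. Its $(d-k)$-th derivative is a positive multiple of $A^{d-k}(wA-x)^k$. Applying the claim $d-k$ times, we find a zero $w\ge k/(d(\lambda_{g,d}-c))$ of this derivative. Put $t=c+1/w$.

Let $Z$ be an intersection of $d-k$ general members of a very ample linear system whose class is a multiple of $A$. Then $Z$ has dimension $k$ and is disjoint from $\Sigma$. Since $(\theta-tx)^k\cdot Z=0$, the class $\theta-tx$ is not ample on $Z$. So $\theta-(t+1)x$ is negative on some irreducible curve in $Z$.
\end{proof}

\section{Nef Classes From K3 Surfaces}

Throughout this section $r,d\ge2$ and $g-1=r^2(d-1)$. We put
\begin{equation}\label{a}
a=g+d-1-\frac{2g-2}r=(r-1)^2(d-1)+1.
\end{equation}

\begin{thm}[Sawon \cite{Saw}; see also \cite{Mar}]\label{sawon}
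Let $S$ be a K3 surface whose Picard group is generated by a smooth curve $C$ with $C^2=2r^2(d-1)$. Then the Hilbert scheme $S^{[d]}$ admits a Lagrangian fibration.
\end{thm}

For a line bundle $L$ on $S$, let $L^{[d]}$ be the associated tautological bundle. The N\'eron--Severi group of $S^{[d]}$ has the basis
$$E=-c_1(\OO_S^{[d]}),\qquad \widetilde C=c_1(\OO_S(C)^{[d]})+E.$$
These classes are orthogonal for the Beauville--Bogomolov form, with squares $-2(d-1)$ and $2g-2$ respectively. The fibration provides a nonzero nef isotropic class, which must be proportional to $\widetilde C\pm rE$. Test it on a curve contracted by the Hilbert--Chow morphism and on a curve where only one point moves. This shows that \emph{$\widetilde C-rE$ is nef}.

We now restrict this class to families of fat points supported on $C$.

\begin{prop}\label{fat}
Let $C$ be a very general curve of genus $g$, and let $w_1,\dots,w_e$ be positive integers with $\sum\binom{w_i+1}2\le d$. There are integers $c_{ij}\ge w_iw_j$, equal to $1$ when $w_i=w_j=1$, for which
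\begin{equation}\label{fatclass}
\frac{g-1}r\sum_iw_i(w_i+1)x_i-\sum_{i<j}c_{ij}\Delta_{ij}
\end{equation}
is nef on $C^e$. In particular, $\theta-ax$ is nef on $C_d$.
\end{prop}

\begin{proof}
Put $u_{il}=\max(w_i-l,0)$ and $c_{ij}=\sum_{l\ge0}u_{il}u_{jl}$. It suffices to prove nefness for one curve, so let $C\subset S$ be as in Theorem \ref{sawon}.

Let $G_i\subset C\times C^e$ be the graph of the $i$-th projection. For $j\ge1$, regard the relative divisor $D_j=\sum_{w_i\ge j}G_i$ as a subscheme of $S\times C^e$. Let $\mathcal Z$ be the subscheme defined by the product of the ideals of the $D_j$.

Choose local analytic coordinates $(\xi,\eta)$ on $S$ with $C=\{\eta=0\}$. The ideal of $D_j$ is $(\eta,\phi_j)$, where $\phi_j$ does not involve $\eta$ and $\phi_{j+1}$ divides $\phi_j$. The ideal of $\mathcal Z$ is therefore generated by the elements $\eta^l\prod_{j>l}\phi_j$ for $l\ge0$. So the filtration of $\OO_{\mathcal Z}$ by powers of the ideal of $C$ has graded pieces
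$$K_C^{-l}\big|_{\sum_iu_{il}G_i},\qquad l\ge0.$$
In particular $\mathcal Z$ is flat over $C^e$, of length $\sum\binom{w_i+1}2$. Adding fixed points of $S\setminus C$, we obtain a morphism $C^e\to S^{[d]}$.

For a line bundle $L$ on $C$, the direct image on $C^e$ of $L|_{\sum u_iG_i}$ has first Chern class
$$\sum_i\big(u_i\deg L+(g-1)u_i(u_i-1)\big)x_i-\sum_{i<j}u_iu_j\Delta_{ij},$$
as one sees by adding the graphs one at a time. Moreover
$$\sum_lu_{il}(u_{il}-1)=2\binom{w_i+1}3=\sum_l2l\,u_{il}.$$
It follows that $E$ pulls back to $\sum c_{ij}\Delta_{ij}$, and that $\widetilde C$ pulls back to $(g-1)\sum w_i(w_i+1)x_i$. Thus (\ref{fatclass}) is the pullback of $(\widetilde C-rE)/r$. When $e=d$ and all $w_i=1$, it equals $\theta-ax$ by (\ref{theta}) and (\ref{a}).
\end{proof}

\section{Multiplicities Of Effective Divisors}

\subsection{Differentiation Along Moduli}
The next lemma follows the method of \cite{Xu} and \cite{EKL}. What matters for us is that each derivative costs only one copy of $x$, independently of $g$ and $n$.

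\begin{lem}\label{diff}
Let $C$ be a very general curve of genus $g\ge2$, and let $F$ be an effective $\mathbb Q$-divisor on $C^n$. Let $f:\Gamma\to C^n$ be a morphism from a smooth irreducible projective curve, and let $z\in f(\Gamma)$ have pairwise distinct coordinates. Then
$$\deg f^*F\ge-\mult_z(F)\cdot\deg f^*x.$$
\end{lem}

\begin{proof}
We may assume that $F$ has integer coefficients. Let $\mathcal C\to B$ be the universal family over a smooth moduli space of curves with level structure, and let $\mathcal Y$ be its $n$-th fibre power. The relative Hilbert scheme of divisors of $\mathcal Y/B$ is a countable union of locally closed subvarieties, each of which is either smooth over $B$ or does not dominate $B$. As $C$ is very general, $F$ extends to a relative effective divisor $\mathcal F\subset\mathcal Y$ over an analytic neighbourhood of $[C]$.

We first produce vector fields with small poles. The bundle $\mathcal U=T_{\mathcal C}|_C$ is an extension
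$$0\to T_C\to\mathcal U\to H^1(T_C)\otimes\OO_C\to0$$
whose connecting map is an isomorphism, so $H^0(\mathcal U)=0$. For a reduced divisor $P$ on $C$, let $\mathcal U_P$ be its pushout along $T_C\to T_C(P)$. For each $p\in C$ the map $H^1(T_C)\to H^1(T_C(p))$ has a one-dimensional kernel. Hence $\mathcal U_p$ has a nonzero section $s_p$, which is a meromorphic section of $\mathcal U$ with a simple pole at $p$. Comparing polar parts shows that the $s_p$ with $p\in P$ form a basis of $H^0(\mathcal U_P)$.

The tangent space of $\mathcal Y$ at $q\in C^n$ is the fibre product of the spaces $\mathcal U|_{q_i}$ over $H^1(T_C)$. Therefore
$$v_p(q)=(s_p(q_1),\dots,s_p(q_n))$$
defines a section of $T_{\mathcal Y}|_{C^n}\otimes\OO(X_p)$. Suppose that the $q_i$ are distinct, and take $P$ of large degree and disjoint from them. Then $H^1(T_C(P-\sum q_i))=0$, so $H^0(\mathcal U_P)$ surjects onto $T_q\mathcal Y$. That is, the vectors $v_p(q)$ with $p\in P$ span $T_q\mathcal Y$.

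Let $m$ be the least multiplicity of $\mathcal F$, as a divisor in $\mathcal Y$, at a point of $f(\Gamma)$. Then $m\le\mult_z(F)$. The $m$-jet of the equation of $\mathcal F$ gives a nonzero section of
$$f^*\big(\mathrm{Sym}^m\Omega_{\mathcal Y}\otimes\OO(\mathcal F)\big).$$
Choose $q\in f(\Gamma)$ with distinct coordinates and with $\mult_q\mathcal F=m$. Contracting this section with suitable $v_{p_1},\dots,v_{p_m}$ gives a section of $f^*\OO(F+\sum X_{p_j})$ which does not vanish over $q$. Hence $\deg f^*F+m\deg f^*x\ge0$.
\end{proof}

\subsection{Multiplicities Along Fibres}

\begin{lem}\label{fibre}
Let $F$ be a symmetric effective $\mathbb Q$-divisor of class $\theta-bx$ on $C^n$. Let $p_1,\dots,p_h\in C$ be distinct, with $1\le h<n$. The multiplicity of $F$ at a general point of $\{(p_1,\dots,p_h)\}\times C^{n-h}$ is at most $\mu_{n-h+1}(C)-b$.
\end{lem}

\begin{proof}
Put $F_0=F$. Given a divisor $F_{l-1}$ in the variables $z_l,\dots,z_n$, let $m_l$ be the coefficient in it of $\{z_l=p_l\}$, and set
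$$F_l=\big(F_{l-1}-m_l\{z_l=p_l\}\big)\big|_{z_l=p_l}.$$
Each $F_l$ is effective and symmetric, of class $\theta-bx$. Symmetry gives $F_{l-1}\ge m_lX_{p_l}$, and this inequality persists under the later restrictions. As the $p_l$ are distinct, $F_{h-1}\ge\sum_{l\le h}m_lX_{p_l}$. Hence $b+\sum m_l\le\mu_{n-h+1}(C)$.

Now clear denominators, and let $\xi_l$ be a local coordinate at $p_l$. In a local equation of $F$, the coefficient of $\xi_1^{m_1}\cdots\xi_h^{m_h}$ is a local equation of $F_h$, so it is nonzero. The multiplicity in question is therefore at most $\sum m_l$.
\end{proof}

\section{Proof of Theorem I}

The lower bound is contained in Proposition \ref{fat}. For the upper bound, let $C$ be very general. We may assume that $d$ is large, and all implied constants depend only on $r$. Put
$$\varepsilon=d^{-1/24},\qquad k=\lceil d^{5/12}\rceil,\qquad h=\lceil d^{1/2}\rceil,\qquad n=d-3k.$$
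Choose a rational number $b$ with $\mu_{g,n}-1<b<\mu_{g,n}$, and a symmetric effective $\mathbb Q$-divisor $F$ of class $\theta-bx$ on $C^n$. Set $\beta=\mu_{g,n-h+1}-b$. Lemma \ref{lip} gives $\beta=O(h)$ and
\begin{equation}\label{goal}
\mu_{g,d}\le b-\beta+O(h).
\end{equation}

\medskip
\noindent\textit{Step 1: Choice of a curve.}
Let $\Sigma_0\subset C^d$ be the set of points with fewer than $d-k$ distinct coordinates. It is closed, of codimension $k+1$.

For disjoint $H,R\subset[d]$ with $|H|=h$ and $|R|\ge n-h+k$, let $\Sigma_{H,R}$ be the locally closed set of $z\in C^d$ such that $z_H$ has distinct coordinates and
$$\mult_{z_{H\cup I}}(F)>\beta\quad\text{for every }I\subset R\text{ with }|I|=n-h.$$
For fixed $z_H$, these conditions define a closed set $V\subset C^R$. If $\dim V\ge n-h$, then $V$ surjects onto $C^I$ for some $I\subset R$ of size $n-h$. This contradicts Lemma \ref{fibre}. Hence $\Sigma_{H,R}$ has codimension greater than $k$.

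Let $\Sigma$ be the union of $\Sigma_0$ and the closures of all the $\Sigma_{H,R}$. We apply Proposition \ref{curves} to $\Sigma$ and to the ample class $\theta-(a-1)x$, and obtain a curve $\Gamma$ disjoint from $\Sigma$. For a class $D$ on $C^d$, write
$$\av D=\frac{D\cdot\Gamma}{x\cdot\Gamma}.$$
The numbers $\av{x_i}$ are nonnegative and have sum $1$. By Lemma \ref{zero},
\begin{equation}\label{small}
\av\theta\le a+O(d^{4/3}/k)=a+O(\varepsilon^2d).
\end{equation}

\medskip
\noindent\textit{Step 2: Repeated coordinates contribute little.}
Partition $[d]$ into blocks, putting $i$ and $j$ in the same block if $z_i=z_j$ on $\Gamma$. Choose one index $\alpha$ from each block, and let $w_\alpha$ be the size of that block. Since $\Gamma$ avoids $\Sigma_0$, we have $\sum(w_\alpha-1)\le k$. Hence $\sum\binom{w_\alpha}2\le k^2$, and the union $M$ of the blocks of size at least $2$ has at most $2k$ elements. Put
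$$\omega=\sum_\alpha w_\alpha(w_\alpha-1)\av{x_\alpha}.$$
The sum of the $\av{\Delta_{ij}}$ over pairs in a common block is $-(g-1)\omega$, and all other $\av{\Delta_{ij}}$ are nonnegative. Since $d\le g$, (\ref{theta}) gives
\begin{equation}\label{drop}
\av{x_M}\le\omega,\qquad\av{\theta_M}\le3g\omega,\qquad\av{\theta_J}\le2g\av{x_J}\quad\text{for }J\subset[d]\setminus M.
\end{equation}

We claim that $\omega=O(\varepsilon^2)$. Let $U$ consist of $k^2$ indices of $[d]\setminus M$ with the smallest values of $\av{x_i}$, and let $W=[d]\setminus U$. Then $\av{x_U}\le k^2/(d-2k)=O(\varepsilon^4)$, so $\av{\theta_U}=O(\varepsilon^4d)$. By (\ref{triangle}) and (\ref{small}),
\begin{equation}\label{W}
\av{\theta_W}\le a+O(\varepsilon^2d).
\end{equation}
The blocks contained in $W$ satisfy $\sum\binom{w_\alpha+1}2=|W|+\sum\binom{w_\alpha}2\le d$. Proposition \ref{fat} therefore applies to the projection of $\Gamma$ to their chosen coordinates. It gives
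$$\sum_{\alpha<\alpha'\text{ in }W}w_\alpha w_{\alpha'}\av{\Delta_{\alpha\alpha'}}\le\frac{g-1}r\big(2\av{x_W}+\omega\big).$$
Substituting in (\ref{theta}) and using (\ref{a}), we find
$$\av{\theta_W}\ge(a-k^2)\av{x_W}+(g-1)\Big(1-\frac1r\Big)\omega.$$
The first term on the right is $a-O(\varepsilon^4d)$, and $r\ge2$. Comparison with (\ref{W}) proves the claim.

\medskip
\noindent\textit{Step 3: Intersecting with $F$.}
Let $H$ consist of $h$ indices of $[d]\setminus M$ with the largest values of $\av{x_i}$, and let $R=[d]\setminus(M\cup H)$. Then $|R|\ge d-2k-h=n-h+k$, and $\av{x_i}\le1/h$ for $i\in R$.

At a general point $z\in\Gamma$, the coordinates indexed by $H\cup R$ are distinct. Since $z\notin\Sigma_{H,R}$, there is a set $N=H\cup I$ of size $n$, with $I\subset R$, such that $\mult_{z_N}(F)\le\beta$. Apply Lemma \ref{diff} to the map from the normalization of $\Gamma$ to $C^N$. This gives
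\begin{equation}\label{N}
\av{\theta_N}\ge(b-\beta)\av{x_N}.
\end{equation}

The complement of $N$ is $M\cup J$, where $J=R\setminus I$ has at most $3k$ elements. Thus $\av{x_J}\le3k/h=O(\varepsilon^2)$. By (\ref{drop}) and Step 2, $\av{x_N}=1-O(\varepsilon^2)$, and both $\av{\theta_M}$ and $\av{\theta_J}$ are $O(\varepsilon^2d)$. Two applications of (\ref{triangle}) yield
$$\sqrt{\av{\theta_N}}\le\sqrt{\av\theta}+O(\varepsilon\sqrt d),$$
so $\av{\theta_N}\le a+O(\varepsilon d)$ by (\ref{small}). Now (\ref{N}) gives $b-\beta\le a+O(\varepsilon d)$. Finally, (\ref{goal}) gives $\mu_{g,d}\le a+O(d^{23/24})$. \hfill\qedsymbol

\section{Proof of Theorem II}

Let $C$ be any curve of genus $g$, and fix $t>0$. Put $v_0=1$ and $v_n=\vol_{C_n}(\theta-tx)$ for $n\ge1$. As in the Golod--Shafarevich method, we deduce positivity from a three-term inequality.

\begin{prop}\label{rec}
If $n\ge2$ and $v_{n-1}>0$, then
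$$v_n\ge(g-n+1-t)\,v_{n-1}-(n-1)\,t\,v_{n-2}.$$
\end{prop}

\begin{proof}
By continuity of the volume we may take $t$ rational. Choose a Fujita approximation: a birational morphism $\pi:Y\to C_{n-1}$ from a smooth projective variety, and a decomposition $\pi^*(\theta-tx)=A+E$ with $A$ ample and $E$ effective. We can make $A^{n-1}$ arbitrarily close to $v_{n-1}$. Then $A^{n-2}E$ is arbitrarily small, by the orthogonality theorem of \cite{BDPP}. Both facts are in \cite{Laz} (Theorems 11.4.4 and 11.4.21).

We omit pullback symbols. For general $p$, the preimage in $Y$ of $p+C_{n-2}$ is birational to $C_{n-2}$ and is not contained in the support of $E$. Restricting to it gives $A^{n-2}x\le v_{n-2}$.

The addition map $Y\times C\to C_n$ is generically finite of degree $n$. It pulls $\theta-tx$ back to $D+E$, where
$$D=A+(g-t)f+\gamma.$$
Here $f$ is the class of a fibre over $C$, and $\gamma\in H^1(Y)\otimes H^1(C)$ satisfies $\gamma f=0$ and $\gamma^2=-2\theta f$ (Section VIII.2 of \cite{ACGH}).

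The class $D$ is ample on the fibres over $C$, so $D+cf$ is ample for $c\gg0$. Siu's inequality (Theorem 2.2.15 and Example 2.2.33 of \cite{Laz}) gives
$$nv_n\ge\vol(D)\ge(D+cf)^n-n(D+cf)^{n-1}\cdot cf=D^n.$$
Expanding $D^n$ and substituting $\theta=A+E+tx$ on $Y$, we obtain
\begin{align*}
v_n&\ge(g-t)A^{n-1}-(n-1)A^{n-2}\theta\\
&\ge(g-n+1-t)A^{n-1}-(n-1)A^{n-2}E-(n-1)\,t\,v_{n-2}.
\end{align*}
Now pass to the limit over Fujita approximations.
\end{proof}

\noindent\textit{Proof of Theorem II:} Take $t=(\sqrt g-\sqrt{d-1})^2$ and $\rho=\sqrt{(d-1)t}>0$, so that $g-d+1-t=2\rho$. We have $v_1=g-t\ge\rho v_0$. If $2\le n\le d$ and $v_{n-1}\ge\rho v_{n-2}>0$, then Proposition \ref{rec} gives
$$v_n\ge2\rho v_{n-1}-\rho^2v_{n-2}\ge\rho v_{n-1}.$$
Hence $v_d\ge\rho^d>0$. \hfill\qedsymbol

\section{Proofs of Proposition III and Theorem IV}

The first proof is a several-variable form of the compatibility inequality for limit linear series \cite{EH}.

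\medskip
\noindent\textit{Proof of Proposition III:} Put $g=g'+g''$ and $d=d'+d''-1$. Join very general curves $C'$ and $C''$ of genera $g'$ and $g''$ at a node $p$. Let $\mathcal C\to B$ be a smoothing over a smooth affine curve, with smooth total space and special fibre $\{\tau=0\}$. We may assume that it has a section meeting $C''\setminus\{p\}$. The relative Jacobian is an abelian scheme, so the Abel map defined by this section extends to $\mathcal C$. On $C'$ and $C''$ it is a translate of the Abel map into the corresponding factor of $J(C')\times J(C'')$.

Let $\mathcal Y$ be the $d$-th fibre power of $\mathcal C/B$, and let $t<\mu_{g,d}$ be rational. The Abel map and the section define a symmetric line bundle $\mathcal L$ on $\mathcal Y$, of class $m(\theta-tx)$ on the smooth fibres, for some $m>0$. It is big on the generic fibre. After increasing $m$, it therefore has a nonzero symmetric section $\sigma$.

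Let $\psi_j$ be the order of $\sigma$ along the component $Y_j=(C')^j\times(C'')^{d-j}$ of the special fibre. Then $\sigma_j=(\tau^{-\psi_j}\sigma)|_{Y_j}$ is a nonzero rational section. It is symmetric in each of the two groups of variables, and regular wherever no coordinate equals $p$.

At a general point of $Y_{d'}\cap Y_{d'-1}$ the variety $\mathcal Y$ is smooth. There are local coordinates with $\tau=\xi\eta$, $Y_{d'}=\{\eta=0\}$ and $Y_{d'-1}=\{\xi=0\}$, and $\sigma$ is divisible by $\eta^{\psi_{d'}}\xi^{\psi_{d'-1}}$. Put $s=\psi_{d'-1}-\psi_{d'}$. Along $\{z_{d'}=p\}$, the section $\sigma_{d'}$ has order at least $s$, and $\sigma_{d'-1}$ has order at least $-s$.

Restrict $\sigma_{d'}$ to a general slice $(C')^{d'}$, where $\mathcal L$ has class $m\theta$. By symmetry, $m\theta-sx$ is effective there. Restrict $\sigma_{d'-1}$ to a general slice $(C'')^{d''}$, where $\mathcal L$ has class $m(\theta-tx)$. In the same way, $m\theta-(mt-s)x$ is effective there. Thus $s\le m\mu_{g',d'}$ and $mt-s\le m\mu_{g'',d''}$. Adding these inequalities gives the result. \hfill\qedsymbol

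\medskip
\noindent\textit{Proof of Theorem IV:} The lower bound follows from Theorem II. For the upper bound, note that for all integers $q\ge1$ and $e\ge0$,
\begin{equation}\label{ray}
\mu_{q^2e+1,\,e+1}\le(q-1)^2e+O_q\big((e+1)^{23/24}\big).
\end{equation}
If $q\ge2$ and $e\ge1$, this is Theorem I. In the remaining cases it follows from $\mu_{g,g}=1$.

Fix $r$, and assume $d\ge4$. There are real numbers $u,v\ge0$ with
$$u+v=d,\qquad r^2u+(r+1)^2v=g.$$
Put $e'=\max(\lfloor u\rfloor-2,0)$ and $e''=\max(\lfloor v\rfloor-2,0)$. Then
$$d_0=e'+e''+1\le d,\qquad g_0=r^2e'+(r+1)^2e''+2\le g,\qquad g-g_0=O_r(1).$$
Proposition III with $g''=d''=1$ shows that raising the genus by one raises $\mu$ by at most one. Combining this with Lemma \ref{lip}, Proposition III and (\ref{ray}), we get
$$\mu_{g,d}\le\mu_{g_0,d_0}+O_r(1)\le(r-1)^2u+r^2v+O_r(d^{23/24}).$$
A direct calculation gives
$$(r-1)^2u+r^2v=g+d-\frac{2(g+r(r+1)d)}{2r+1}=(\sqrt g-\sqrt d)^2+\frac{2(y-r)(r+1-y)}{2r+1}\,d.$$
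This proves the bound uniformly for $r\le r_0$, for any fixed $r_0$. For $r>r_0$, the inequality $\mu_{g,d}\le g$ gives
$$\mu_{g,d}-(\sqrt g-\sqrt d)^2\le2\sqrt{gd}\le2g/r_0.$$
Since $r_0$ is arbitrary, the error is $o(g)$ uniformly in $d$. \hfill\qedsymbol

\end{document}
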